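\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\sq}[1]{i\partial #1\wedge\bar\partial #1}

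\title[Critical points of the Chen--Tian energies]{Non-Einstein critical points of the Chen--Tian energies on canonically polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all integers $1\le k\le n-1$, there is a canonically polarized $n$-fold whose canonical class contains a critical metric of the Chen--Tian energy $E_k$ which has negative Ricci curvature and is not K\"ahler--Einstein. No such metric exists when $k=0$ or $k=n$. This settles, for negative first Chern class, the counterpart of a question asked for Fano manifolds by X.~X.~Chen and V.~Tosatti. We also find such metrics, for suitable $k$, on all high powers of an arbitrary canonically polarized manifold. Finally, we show that $E_1,\dots,E_{n-1}$ are unbounded above and below on every canonically polarized $n$-fold.
\end{abstract}

\maketitle
\tableofcontents

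\section*{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. In their study of the K\"ahler--Ricci flow, Chen and Tian \cite{CT} attached to each K\"ahler class of $M$ a sequence of functionals $E_0,\dots,E_n$, the first of which is the Mabuchi energy. A K\"ahler metric $\om$ is a critical point of $E_k$ precisely when
\begin{equation}\label{eq:EL}
\sigma_{k+1}(\om)-\Delta_\om\sigma_k(\om)=\mathrm{const}.
\end{equation}
Here $\sigma_j(\om)$ is the $j$-th elementary symmetric function of the Ricci eigenvalues, and $\Delta_\om=\tr_\om i\partial\bar\partial$. For $k\ge1$, this equation has order six in the K\"ahler potential. A K\"ahler--Einstein metric solves it for every $k$, whatever the sign of its Einstein constant.

\smallskip
The converse has been studied in the anticanonical class of a Fano manifold. Chen \cite{Chen06} asked whether the critical points of $E_1$ in this class are K\"ahler--Einstein. The corresponding statement is classical for $E_0$, and is due to Maschler \cite{Maschler} for $E_n$. Tosatti \cite{Tosatti} proved it for every $k$ when the Ricci curvature is non-negative, and asked whether this assumption can be removed. In the same class, Song and Weinkove \cite{SW} showed that a K\"ahler--Einstein metric is an absolute minimum of $E_1$, and that it minimizes each $E_k$ among the metrics of non-negative Ricci curvature; see also \cite{Pali,Li}.

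\smallskip
This paper deals with the opposite sign. We call $M$ \emph{canonically polarized} if $K_M$ is ample, and we call $-2\pi c_1(M)$ its \emph{canonical class}. By the theorem of Aubin and Yau \cite{Aubin,Yau}, this class contains exactly one K\"ahler--Einstein metric. The question of Chen and Tosatti then takes the following form which, to our knowledge, has not been treated before.

\begin{prob}[cf.\ \cite{Chen06,Tosatti}]\label{prob}
Let $\om$ be a critical metric of $E_k$ in the canonical class of a canonically polarized $n$-fold. Must $\om$ be K\"ahler--Einstein? Is this true at least when $\Ric(\om)<0$?
\end{prob}

We answer both questions for every pair $(n,k)$.

\begin{bigthm}\label{thm:A}
The answer to Problem~\ref{prob} is affirmative for $k=0$ and $k=n$, and negative for all other $k$. More precisely, let $1\le k\le n-1$ and $\vep>0$. There is a compact Riemann surface $\Sigma$ of genus at least two such that, for every canonically polarized $(n-1)$-fold $Z$, the canonical class of $\Sigma\times Z$ contains a smooth critical metric of $E_k$ which is not K\"ahler--Einstein and whose Ricci eigenvalues lie in $(-1-\vep,-1+\vep)$.
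\end{bigthm}

In particular, no pinching condition on the Ricci curvature restores Tosatti's theorem. The curve $\Sigma$ is found by moving in Teichm\"uller space. Our second result shows that neither a curve factor nor a special choice of complex structure is needed.

\begin{bigthm}\label{thm:B}
Let $X$ be any canonically polarized manifold of positive dimension, and let $\vep>0$. There are a non-empty open interval $J\subset(0,1)$ and an integer $n_0$ with the following property. Let $Z$ be canonically polarized, suppose that $M=X\times X\times Z$ has dimension $n\ge n_0$, and let $k$ be an integer with $k/n\in J$. Then the canonical class of $M$ contains a smooth critical metric of $E_k$ which is not K\"ahler--Einstein and whose Ricci eigenvalues lie in $(-1-\vep,-1+\vep)$.
\end{bigthm}

This produces simply connected examples, as well as rigid locally symmetric ones (see Corollary~\ref{c:powers}). The lower bound of Song and Weinkove for $E_1$ fails too, and it does so on every manifold of dimension at least two.

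\begin{bigthm}\label{thm:C}
Let $M$ be any canonically polarized $n$-fold, and let $1\le k\le n-1$. Then $E_k$ is unbounded both above and below on the canonical class of $M$.
\end{bigthm}

These results do not decide the original question on Fano manifolds. The bifurcations used below do not occur for that sign (see Remark~\ref{r:Fano}).

\smallskip
Let us describe the proofs. On a product $Y\times Z$, with $Z$ carrying its K\"ahler--Einstein metric, \eqref{eq:EL} becomes a variational equation on $Y$. Its coefficients are smooth functions of $\theta=k/n$ and $\eta=1/n$, up to and including $\eta=0$. Its linearization at the K\"ahler--Einstein metric has a kernel exactly when $(n-k)/k$ is an eigenvalue of the Laplacian of $Y$.

For Theorem~\ref{thm:A}, we take $Y$ to be a curve and push eigenvalues across $(n-k)/k$ by pinching a geodesic. The dependence of the spectrum on the hyperbolic structure has been used to find non-trivial solutions of other curvature equations by Bettiol--Piccione--Santoro \cite{BPS} and Derdzinski--Piccione \cite{DP}. In our case $(n-k)/k$ can be arbitrarily large, and we must rule out that it remains an eigenvalue throughout the deformation. This is done in Lemma~\ref{l:avoid}, by varying the order of an orbifold point.

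For Theorem~\ref{thm:B}, the manifold $Y=X\times X$ is fixed and we perturb from $\eta=0$. The use of the reciprocal dimension of an auxiliary K\"ahler factor as a small parameter is a technique of Apostolov--Lahdili--Legendre \cite{ALL} and Apostolov--Lahdili--Pan \cite{ALP}. Since only rational values of $\theta$ have a geometric meaning, we need solutions for a whole interval of $\theta$. The main point is therefore to exclude a branch of solutions along which $\theta$ is constant. Proposition~\ref{p:nonflat} does this by computing the interaction between the two copies of $X$.

Theorem~\ref{thm:C} follows by evaluating $E_k$ on two explicit families of potentials.

\section{The Chen--Tian energies in the canonical class}

\subsection{Critical metrics}
We write $dd^c=i\partial\bar\partial$ and $\alpha^{[j]}=\alpha^j/j!$. Let $M$ be a canonically polarized $n$-fold, let $\om_0$ be its K\"ahler metric with $\Ric(\om_0)=-\om_0$, and put $V=\int_M\om_0^n$. To a K\"ahler metric $\om_\vp=\om_0+dd^c\vp$, with Laplacian $\Delta_\vp$, we associate
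\begin{equation}\label{eq:f}
f=f_\vp:=\log\frac{\om_\vp^n}{\om_0^n}-\vp,\qquad
\tau:=-\Ric(\om_\vp)=\om_\vp+dd^cf,\qquad
S_j:=\frac{\tau^j\wedge\om_\vp^{n-j}}{\om_\vp^n}.
\end{equation}
By uniqueness, $\om_\vp$ is K\"ahler--Einstein only when $\vp$ is constant. Under a variation $\dot\vp$ of the potential,
\begin{equation}\label{eq:fdot}
\dot f=(\Delta_\vp-1)\dot\vp .
\end{equation}

\begin{defn}[\cite{CT}]
For $0\le k\le n$, the functional $E_k$ on the canonical class is determined by $E_k(0)=0$ and
\begin{align*}
(dE_k)_\vp(\dot\vp)&=\frac{k+1}{V}\int_M(\Delta_\vp\dot\vp)\Ric(\om_\vp)^k\wedge\om_\vp^{n-k}\\
&\quad-\frac{n-k}{V}\int_M\dot\vp\,\big(\Ric(\om_\vp)^{k+1}-(-\om_\vp)^{k+1}\big)\wedge\om_\vp^{n-k-1}.
\end{align*}
The second term is omitted when $k=n$.
\end{defn}

An integration by parts gives
\begin{equation}\label{eq:dE}
(dE_k)_\vp(\dot\vp)=(-1)^k\,\frac{k+1}{V}\int_M\dot\vp\,\Big(\Delta_\vp S_k+\frac{n-k}{k+1}\,(S_{k+1}-1)\Big)\,\om_\vp^n .
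\end{equation}

\subsection{The two extreme cases}
The following is proved by the usual arguments, cf.\ \cite{Maschler,Tosatti}.

\begin{lem}\label{l:extreme}
A critical metric of $E_0$ or of $E_n$ in the canonical class is K\"ahler--Einstein.
\end{lem}

\begin{proof}
Since $\Delta_\vp f=n(S_1-1)$, it is enough to show that $S_1\ge1$: then $f$ is subharmonic, hence constant. For $k=0$, \eqref{eq:dE} gives $S_1=1$. For $k=n$, it shows that $S_n$ is constant, and integration gives $S_n=1$. Thus $\tau$ is everywhere non-degenerate. It is positive at a minimum of $f$, hence everywhere, and so $S_1\ge S_n^{1/n}=1$.
\end{proof}

\section{A family of energy functionals}

In this section, $Y$ is a canonically polarized manifold of dimension $m$, and we use the notation \eqref{eq:f} on $Y$. We denote by $e_j=e_j(\vp)$ the $j$-th elementary symmetric function of the eigenvalues of $dd^cf$ with respect to $\om_\vp$. Thus
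\[
e_j\,\om_\vp^{[m]}=(dd^cf)^{[j]}\wedge\om_\vp^{[m-j]}\quad(0\le j\le m),\qquad e_{m+1}=0 .
\]

\subsection{Definition and variations}
We normalize the Mabuchi energy $\cM$ of $Y$ by $\cM(0)=0$ and $(d\cM)_\vp(\dot\vp)=\int_Y\dot\vp\,e_1\,\om_\vp^{[m]}$. The Chen--Tian formula \cite{Chen00} reads
\begin{equation}\label{eq:M}
\cM(\vp)=\int_Y\log\Big(\frac{\om_\vp^m}{\om_0^m}\Big)\om_\vp^{[m]}
+\sum_{l=0}^{m-1}\frac{l+1}{(m+1)!}\int_Y\sq{\vp}\wedge\om_\vp^l\wedge\om_0^{m-1-l}.
\end{equation}
Every term on the right is non-negative, the first one by Jensen's inequality.

\begin{defn}
For $a=(a_1,\dots,a_m)\in\R^m$, and with the convention $a_0=1$, we set
\[
\cF_a(\vp):=\cM(\vp)+\sum_{j=1}^m\frac{a_j}{j+1}\int_Yf\,e_j\,\om_\vp^{[m]},\qquad
\cP_a(\vp):=\sum_{j=1}^m\big(a_j\Delta_\vp e_j+(a_{j-1}-a_j)e_j\big).
\]
\end{defn}

\begin{lem}\label{l:var}
We have $(d\cF_a)_\vp(\dot\vp)=\int_Y\dot\vp\,\cP_a(\vp)\,\om_\vp^{[m]}$. Moreover, $\cP_a(0)=0$, and the linearization of $\cP_a$ at $0$ is
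\begin{equation}\label{eq:lin}
(a_1\Delta_0+1-a_1)\,\Delta_0\,(\Delta_0-1).
\end{equation}
\end{lem}

\begin{proof}
By Stokes' theorem, the variation of $\frac1{j+1}\int_Yf\,(dd^cf)^{[j]}\wedge\om_\vp^{[m-j]}$ is $\int_Y(\dot f\,e_j+\dot\vp\,e_{j+1})\,\om_\vp^{[m]}$. In view of \eqref{eq:fdot}, the gradient of $\cF_a$ is therefore
\[
e_1+\sum_{j=1}^ma_j\,(\Delta_\vp e_j-e_j+e_{j+1})=\cP_a(\vp).
\]
At $\vp=0$ we have $f=0$. Hence $\dot e_1=\Delta_0(\Delta_0-1)\dot\vp$ and $\dot e_j=0$ for $j\ge2$, which gives \eqref{eq:lin}.
\end{proof}

On the $\lambda$-eigenspace of $-\Delta_0$, the operator \eqref{eq:lin} is multiplication by
\begin{equation}\label{eq:eig}
\lambda(\lambda+1)\big(1-a_1(1+\lambda)\big).
\end{equation}

\subsection{Products with a K\"ahler--Einstein factor}
Put
\begin{equation}\label{eq:a}
a_j(\theta,\eta):=\prod_{i=0}^{j-1}\frac{\theta-i\eta}{1-i\eta},\qquad 1\le j\le m.
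\end{equation}
These functions are smooth near $\eta=0$, and $a_1(\theta,\eta)=\theta$.

\begin{prop}\label{p:product}
Let $Z$ be canonically polarized, or a point, with K\"ahler--Einstein metric $\om_Z$. Let $n=m+\dim Z$, let $1\le k\le n-1$, and put $a=a(k/n,1/n)$. Then the metric $\om_\vp\oplus\om_Z$ on $Y\times Z$ satisfies
\[
\Delta S_k+\frac{n-k}{k+1}\,(S_{k+1}-1)=\cP_a(\vp).
\]
In particular, it is a critical point of $E_k$ on the whole canonical class of $Y\times Z$ if and only if $\cP_a(\vp)=0$. When $Z$ is a point,
\begin{equation}\label{eq:EF}
E_k=(-1)^k\,\frac{(k+1)\,n!}{V}\,\cF_a .
\end{equation}
\end{prop}

\begin{proof}
The function $f$ of the product metric is pulled back from $Y$. Expanding the powers of $\tau$, we get
\[
S_l=\sum_{j=0}^m\binom lj\binom nj^{-1}e_j .
\]
The first assertion follows from the identities
\[
\binom kj\binom nj^{-1}=a_j,\qquad
\frac{n-k}{k+1}\binom{k+1}j\binom nj^{-1}=a_{j-1}\,\frac{n-k}{n-j+1}=a_{j-1}-a_j,
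\]
valid for $1\le j\le m$. The other two follow from \eqref{eq:dE} and Lemma~\ref{l:var}.
\end{proof}

\begin{rmk}\label{r:Fano}
Formula \eqref{eq:EF} is the analogue of formulas of Pali \cite{Pali} and Li \cite{Li} for Fano manifolds. At a K\"ahler--Einstein metric of positive curvature, the first factor in \eqref{eq:lin} is replaced by $a_1\Delta_0-(1-a_1)$, which is invertible for all $a_1\in(0,1)$.
\end{rmk}

\subsection{A finite dimensional reduction}\label{s:LS}
Consider a smooth family of complex structures on $Y$, with K\"ahler metrics $\om_z$ satisfying $\Ric(\om_z)=-\om_z$, and a smooth family of coefficients $a(z)$ with $a_1(z)>0$. The parameter $z$ ranges over a closed interval or a closed disc. We assume that a finite group $G$ acts on $Y$ and preserves all these structures.

Fix a $G$-invariant volume form $\nu$ and a H\"older exponent $\gamma\in(0,1)$. Let $\cC^l$ be the space of $G$-invariant real functions of class $C^{l,\gamma}$ with zero $\nu$-average. We write $\cF_z$ and $\cP_z$ for the objects attached to $(\om_z,a(z))$. By Lemma~\ref{l:var}, the $L^2(\nu)$-gradient of $\cF_z$ is
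\[
\cG_z(\vp)=\cP_z(\vp)\,(\om_z+dd^c\vp)^{[m]}/\nu .
\]
It is smooth in $(z,\vp)$ and maps a neighbourhood of $0\in\cC^6$ to $\cC^0$. Its linearization $L_z$ at $0$ is elliptic and self-adjoint.

Let $W$ be a finite dimensional space of smooth functions in $\cC^0$, and let $\Pi$ be the $L^2(\nu)$-orthogonal projection onto $W^\perp$.

\begin{lem}\label{l:LS}
Suppose that $\Pi L_z$ is injective on $W^\perp\cap\cC^6$ for every $z$. Then, for $x$ in a fixed neighbourhood of $0\in W$, the equation $\Pi\,\cG_z(x+w)=0$ has a unique small solution $w=w_z(x)\in W^\perp\cap\cC^6$. It is smooth in $(z,x)$, and $w_z(0)=0$. The function
\[
\Phi_z(x):=\cF_z\big(x+w_z(x)\big)\qquad\text{satisfies}\qquad\nabla\Phi_z(x)=\cG_z\big(x+w_z(x)\big).
\]
If $x\neq0$ is a sufficiently small critical point of $\Phi_z$, then $\vp=x+w_z(x)$ is a smooth non-constant solution of $\cP_z(\vp)=0$, and $\|\vp\|_{\cC^6}\le C|x|$ with $C$ independent of $z$.
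\end{lem}

\begin{proof}
The operator $L_z\colon\cC^6\to\cC^0$ is Fredholm of index zero, hence so is its compression $\Pi L_z$ to $W^\perp$. The latter is thus an isomorphism. The implicit function theorem provides $w_z$, uniformly in $z$ by compactness. Since $\cG_z(x+w_z(x))$ lies in $W$, while $dw_z$ takes values in $W^\perp$, the chain rule gives the formula for $\nabla\Phi_z$. Finally, $\cP_z$ is elliptic at every $\vp$ that is small in $\cC^6$, so its small zeros are smooth by Schauder theory.
\end{proof}

\section{Eigenvalues of hyperbolic surfaces}

In this section, eigenvalues refer to the Riemannian Laplacian of a metric of Gauss curvature $-1$. They are twice those of $-\Delta_0$.

\subsection{Avoiding a prescribed eigenvalue}
For $p\ge3$, let $O_p$ be the orbifold $\PP^1$ with a cone point of order $p$ at $\zeta=0$ and three cone points of order $3$ at fixed positions on $\{|\zeta|=2\}$. It carries a unique conformal hyperbolic metric, whose area form we denote by $dA_p$. Its eigenvalues $0=\lambda_0(p)<\lambda_1(p)\le\cdots$ are the min-max values of the quotient $\int|dv|^2\big/\int v^2\,dA_p$ on $W^{1,2}(\PP^1)$. By conformal invariance, the numerator is independent of $p$.

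\begin{lem}\label{l:avoid}
For every $\Lambda>0$, there is $p\ge3$ such that $\Lambda$ is not an eigenvalue of $O_p$.
\end{lem}

\begin{proof}
The function $h=\log(dA_p/dA_{p+1})$ tends to $-\infty$ at $0$. Elsewhere it is smooth in orbifold charts and satisfies $dd^ch=(e^h-1)\,dA_{p+1}$. The strong maximum principle gives $h<0$, and min-max then yields $\lambda_j(p+1)<\lambda_j(p)$ for all $j\ge1$.

Let $N_p$ be the number of eigenvalues of $O_p$ in $[0,\Lambda]$. If $\Lambda$ were an eigenvalue for every $p$, this strict monotonicity would give $N_{p+1}\ge N_p+1$. It is therefore enough to prove that $N_p=O(\log p)$. To do so, we cut $\PP^1$ into pieces and impose $O(\log p)$ linear conditions on $v$ which ensure that
\begin{equation}\label{eq:piece}
\int|dv|^2\ge2\Lambda\int v^2\,dA_p
\end{equation}
on each piece.

Write $\zeta=e^{-t+i\vartheta}$. The Schwarz lemma, applied to the inclusion of the orbifold disc $\{|\zeta|<1\}$, gives
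\[
dA_p\le\frac{dt\,d\vartheta}{p^2\sinh^2(t/p)}\le\frac{dt\,d\vartheta}{t^2}\qquad(t>0).
\]
Put $t_0=\max(1,\sqrt{2\Lambda})$ and $t_{i+1}=(1+\pi/\sqrt{2\Lambda})\,t_i$. Choose $T>0$ such that $r^2/\sinh^2r\le1/(8\Lambda)$ for all $r\ge T$, and let $l$ be the first index with $t_l\ge Tp$. Then $l=O(\log p)$.

On $\{|\zeta|\ge e^{-t_0}\}$, the Schwarz lemma bounds $dA_p$ by the complete hyperbolic area form of the orbifold $\{|\zeta|>e^{-t_0-1}\}\subset\PP^1$. This form does not depend on $p$, and its Neumann spectrum on the compact piece is discrete. Hence a number of conditions independent of $p$ ensures \eqref{eq:piece} there.

For $i<l$, the flat cylinder $\{t_i\le t\le t_{i+1}\}$ has first positive Neumann eigenvalue $2\Lambda/t_i^2$. So \eqref{eq:piece} holds on it as soon as $v$ has zero average with respect to $dt\,d\vartheta$.

On $\{t\ge t_l\}$ we have $2\Lambda\,dA_p\le dt\,d\vartheta/(4t^2)$. We require $v$ to have zero average on the circle $\{t=t_l\}$. Then \eqref{eq:piece} follows from Hardy's inequality for the circular average of $v$ and Wirtinger's inequality for the remainder.
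\end{proof}

\subsection{Crossing a prescribed eigenvalue}
If a finite group $G$ acts isometrically on a surface, we call \emph{invariant eigenvalues} the eigenvalues of the Laplacian on $G$-invariant functions, counted with multiplicity.

\begin{prop}\label{p:cross}
For every $\Lambda>0$, there are a closed oriented surface $\Sigma$, a finite group $G$ of orientation preserving diffeomorphisms, and a smooth path $(g_z)_{z\in[0,1]}$ of $G$-invariant hyperbolic metrics, such that
\begin{enumerate}
\item[(i)] $\Lambda$ is not an invariant eigenvalue of $g_0$;
\item[(ii)] $g_1$ has more invariant eigenvalues in $(0,\Lambda)$ than $g_0$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find $g_0$ and $g_1$, since we may then take for $g_z$ the hyperbolic metric conformal to $(1-z)g_0+zg_1$.

Suppose that $\Lambda\le1/4$. Let $\Sigma$ have genus two and let $G$ be trivial. Take for $g_0$ the Bolza metric, whose first positive eigenvalue exceeds $3$ by \cite{Jenni}. The first positive eigenvalue tends to zero when a separating geodesic is pinched \cite[Chapter~8]{Buser}, and this provides $g_1$.

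Suppose that $\Lambda>1/4$, and take $p$ from Lemma~\ref{l:avoid}. By Selberg's lemma, $O_p=\Sigma/G$ for a closed surface $\Sigma$ and a finite group $G$. The lifted metric $g_0$ satisfies (i).

The smooth orbifold underlying $O_p$ also has hyperbolic metrics in which a simple closed geodesic, separating the cone points into two pairs, is arbitrarily short. Let $g_1$ be the lift of such a metric. The preimage of this geodesic is a disjoint union of short simple closed geodesics, and the distance $r$ to it is $G$-invariant. By the collar lemma \cite[Chapter~4]{Buser}, $g_1=dr^2+\cosh^2r\,ds^2$ on $\{r<R\}$, where $R$ is as large as we wish.

For $j\ge1$ and $(j+1)L<R$, consider the function equal to $(\cosh r)^{-1/2}\sin(\pi r/L)$ on $\{jL\le r\le(j+1)L\}$ and to zero elsewhere. Its Rayleigh quotient is at most
\[
\frac14+\frac1{4\cosh^2L}+\frac{\pi^2}{L^2}.
\]
Fix $L$ so that this is less than $\Lambda$. Taking $R$ large, we obtain arbitrarily many such invariant functions, whose supports have disjoint interiors. This proves (ii).
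\end{proof}

\section{The equation in infinite dimension}\label{s:limit}

\subsection{The limiting equation}
At $\eta=0$, the coefficients \eqref{eq:a} are $a_j=\theta^j$. If we set
\begin{equation}\label{eq:u}
\chi:=\om_\vp+\theta\,dd^cf,\qquad u:=\frac{\chi^m}{\om_\vp^m}=\sum_{j=0}^m\theta^je_j,
\end{equation}
then the operator takes the simple form
\begin{equation}\label{eq:limit}
\cP_{a(\theta,0)}(\vp)=\Delta_\vp u+\frac{1-\theta}{\theta}\,(u-1).
\end{equation}

Let $X$ be canonically polarized, of dimension $d\ge1$, and let $\lambda$ be the first positive eigenvalue of $-\Delta_0$ on $X$. From now on in this section,
\[
Y=X\times X,\qquad\theta_0=\frac1{1+\lambda}.
\]
Let $W$ be the $\lambda$-eigenspace of $Y$. It is the direct sum of the two pull-backs of the $\lambda$-eigenspace of $X$.

We use Section~\ref{s:LS} with the complex structure fixed, with $G$ trivial and $\nu=\om_0^{[2d]}$, and with $z=(\theta,\eta)$ in a small disc around $(\theta_0,0)$. By \eqref{eq:eig}, the operator $L_z$ preserves $W$ and $W^\perp$ and is injective on $W^\perp$. So Lemma~\ref{l:LS} applies, the differential of $w_z$ vanishes at $0$, and
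\begin{equation}\label{eq:Phi}
\Phi_{\theta,\eta}(x)=-\frac c2\,(\theta-\theta_0)\,|x|^2+O(|x|^3),\qquad c:=\lambda(\lambda+1)^2.
\end{equation}

\subsection{Interaction of the two factors}

\begin{prop}\label{p:nonflat}
The Taylor series of $\Phi_{\theta_0,0}$ at $0$ has a non-zero term of degree three or four.
\end{prop}

\begin{proof}
Suppose the contrary. Write $\theta=\theta_0$, so that $(1-\theta)/\theta=\lambda$, and drop the subscript $z=(\theta_0,0)$. By Lemma~\ref{l:LS}, the smooth map $x\mapsto\cP(x+w(x))$ is $O(|x|^4)$. Its differential is therefore $O(|x|^3)$.

Let $v$ be a $\lambda$-eigenfunction on $X$ with $\int_Xv^2\om_0^{[d]}=1$, and let $v_1,v_2$ be its two pull-backs to $Y$. Put
\[
\vp_{s,t}=sv_1+tv_2+w(sv_1+tv_2).
\]
The operator $\cP$ commutes with pull-back from the first factor. Applying Lemma~\ref{l:LS} on $X$ and using the uniqueness of $w$, we see that $\vp_{s,0}$ is the pull-back of a potential on $X$. Let $\om_s$ be the corresponding metric on $X$, and let $\chi_s$ and $u_s$ be given by \eqref{eq:u}. Denote by $\Delta_s$ and $\widetilde\Delta_s$ the Laplacians of $\om_s$ and $\chi_s$, and by $D$ the Laplacian of $\om_0$ on the second factor. Since $\theta\Delta_0(\Delta_0-1)v=\lambda v$, we have
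\begin{equation}\label{eq:us}
u_s=1+s\lambda v+O(s^2).
\end{equation}

We now differentiate in $t$ at $t=0$. By \eqref{eq:fdot}, the potential $\vp+\theta f$ of $\chi$ varies by $\theta(\Delta_s+D+\lambda)\dot\vp$. Hence \eqref{eq:u} and \eqref{eq:limit} give
\begin{gather*}
\dot u/u_s=\theta(\widetilde\Delta_s+D)(\Delta_s+D+\lambda)\dot\vp-(\Delta_s+D)\dot\vp,\\
(\Delta_s+D+\lambda)\dot u-\langle dd^c\dot\vp,dd^cu_s\rangle=O(s^3).
\end{gather*}
The inner product is normalized by $\langle\alpha,\om\rangle_\om=\tr_\om\alpha$. It involves only derivatives along the first factor, because $u_s$ is pulled back from that factor.

Multiply both equations by $v_2$ and integrate over the second factor. This replaces $D$ by $-\lambda$, and $\dot\vp$ by the function $g_s:=\int_X\dot\vp(\,\cdot\,,y)\,v(y)\,\om_0^{[d]}(y)$ on $X$. We obtain
\begin{gather}
\Delta_s(u_sq_s)-\langle dd^cg_s,dd^cu_s\rangle_{\om_s}=O(s^3),\label{eq:key}\\
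\text{where}\quad q_s:=\theta(\widetilde\Delta_s-\lambda)\Delta_sg_s-(\Delta_s-\lambda)g_s.\notag
\end{gather}
At $s=0$ we have $\dot\vp=v_2$. Thus $g_s=1+sg'+O(s^2)$ for some function $g'$, and
\[
q_s=\lambda+s\,(\Delta_0-\lambda)(\theta\Delta_0-1)g'+O(s^2).
\]
The inner product in \eqref{eq:key} is $O(s^2)$. By \eqref{eq:us}, the terms of order $s$ in \eqref{eq:key} therefore say that $\lambda^2v+(\Delta_0-\lambda)(\theta\Delta_0-1)g'$ is constant. Pairing with $v$, we find
\begin{equation}\label{eq:gv}
\int_Xg'v\,\om_0^{[d]}=-\frac{\lambda}{2(1+\theta\lambda)}\neq0 .
\end{equation}

On the other hand, integrate \eqref{eq:key} against $\om_s^{[d]}$. The first term drops out, and integration by parts gives
\begin{align*}
O(s^3)=\int_X\langle dd^cg_s,dd^cu_s\rangle_{\om_s}\,\om_s^{[d]}
&=\int_X(\Delta_sg_s)(\Delta_su_s)\,\om_s^{[d]}\\
&=s^2\lambda^3\int_Xg'v\,\om_0^{[d]}+O(s^3).
\end{align*}
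This contradicts \eqref{eq:gv}.
\end{proof}

\section{Construction of critical metrics}

The eigenvalues at which we bifurcate need not be simple. We handle this with two finite dimensional lemmas.

\begin{lem}\label{l:Morse}
Let $(\Psi_z)_{z\in[0,1]}$ be a smooth family of functions near $0\in\R^N$, with $\nabla\Psi_z(0)=0$. Suppose that the Hessian of $\Psi_0$ at $0$ is non-degenerate of index $i$, and that the Hessian of $\Psi_1$ at $0$ has more than $i$ negative eigenvalues. Then, for every $r>0$, some $\Psi_z$ has a critical point $x$ with $0<|x|\le r$.
\end{lem}

\begin{proof}
We use three standard properties of the critical groups $C_q$ of an isolated critical point; see \cite[Chapter~I]{Chang} or \cite[Chapter~8]{MW}. They are constant along a smooth family of functions having $0$ as their only critical point in a fixed closed ball. At a non-degenerate critical point of index $i$, one has $C_i\ne0$. Finally, $C_q=0$ whenever $q$ is smaller than the number of negative eigenvalues of the Hessian. If the conclusion failed, we would get $0\ne C_i(\Psi_0,0)\cong C_i(\Psi_1,0)=0$.
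\end{proof}

\begin{lem}\label{l:radial}
Let $h$ be a homogeneous polynomial of degree $q\ge3$ on $\R^N$ which takes a positive value, and let $c>0$. There is $R>0$ such that every smooth function sufficiently close to $\Psi(y)=h(y)-\frac c2|y|^2$ in $C^2(\{|y|\le R\})$ has a critical point with $0<|y|<R$.
\end{lem}

\begin{proof}
Let $H>0$ be the maximum of $h$ on the unit sphere, and put $U=\{e:|e|=1,\ h(e)\ge H/2\}$. For $e\in U$, the function $r\mapsto\Psi(re)$ has a non-degenerate minimum at $r(e)=\big(c/(qh(e))\big)^{1/(q-2)}$. The minimal value
\[
-c\Big(\frac12-\frac1q\Big)r(e)^2
\]
is a strictly increasing function of $h(e)$. Take $R>\max_Ur$.

If $\widetilde\Psi$ is $C^2$-close to $\Psi$, then $r\mapsto\widetilde\Psi(re)$ has a unique critical point $\tilde r(e)$ near $r(e)$, and it depends smoothly on $e$. The maximum of $\widetilde\Psi(\tilde r(e)e)$ over $U$ is attained at a point $e$ with $h(e)>H/2$. This point is interior to $U$, so both the radial and the angular derivatives of $\widetilde\Psi$ vanish at $\tilde r(e)e$.
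\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The cases $k=0$ and $k=n$ are Lemma~\ref{l:extreme}. Let $1\le k\le n-1$, and apply Proposition~\ref{p:cross} with $\Lambda=2(n-k)/k$. Each $g_z$ defines a complex structure on $\Sigma$ and a K\"ahler form $\om_z$ with $\Ric(\om_z)=-\om_z$. We are in the setting of Section~\ref{s:LS}, with $m=1$, $a_1=k/n$, and $\nu$ the area form of $g_0$.

Consider the quadratic form $Q_z(\vp)=-\int_\Sigma\vp\,L_z\vp\;\nu$ on $\cC^6$. By \eqref{eq:eig}, its index is the number of invariant eigenvalues of $g_z$ in $(0,\Lambda)$, and its nullity is the multiplicity of $\Lambda$ as an invariant eigenvalue. G\aa rding's inequality gives
\[
Q_z(\vp)\ge C^{-1}\|\vp\|^2_{W^{3,2}}-C\|\vp\|^2_{L^2},
\]
uniformly in $z$. Let $W$ be spanned by the first $N$ non-constant invariant eigenfunctions of $g_0$. For $N$ large, every $Q_z$ is positive definite on $W^\perp$, so Lemma~\ref{l:LS} applies.

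The graph of $(dw_z)_0$ is a $Q_z$-orthogonal complement of $W^\perp$, and the Hessian of $-\Phi_z$ at $0$ is the restriction of $Q_z$ to this graph. This Hessian therefore has the same index and nullity as $Q_z$. By Proposition~\ref{p:cross}, the family $-\Phi_z$ satisfies the hypotheses of Lemma~\ref{l:Morse}.

It follows that, for every $r>0$, there are $z\in[0,1]$ and a smooth non-constant solution of $\cP_z(\vp)=0$ with $\|\vp\|_{\cC^6}\le Cr$. Equip $\Sigma$ with the complex structure of $g_z$. By Proposition~\ref{p:product}, the metric $(\om_z+dd^c\vp)\oplus\om_Z$ is critical for $E_k$ on $\Sigma\times Z$. It is not K\"ahler--Einstein, because $\vp$ is not constant. For $r$ small, its Ricci eigenvalues are within $\vep$ of $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the notation of Section~\ref{s:limit}. By \eqref{eq:Phi} and Proposition~\ref{p:nonflat}, the first non-zero Taylor term $h$ of $\Phi_{\theta_0,0}$ has degree $q\in\{3,4\}$. Choose $\varsigma\in\{1,-1\}$ such that $\varsigma h$ takes a positive value. For small $\rho>0$, put $\theta_\rho=\theta_0+\varsigma\rho^{q-2}$. Taylor's formula and \eqref{eq:Phi} show that
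\[
\varsigma\rho^{-q}\,\Phi_{\theta_\rho,0}(\rho y)\longrightarrow\varsigma h(y)-\frac c2|y|^2\qquad\text{in }C^2_{\mathrm{loc}}\text{ as }\rho\to0 .
\]
Let $R$ be given by Lemma~\ref{l:radial} for the limit function. Fix $\rho$ so small that the left-hand side lies in an open $C^2$-neighbourhood on which the conclusion of that lemma holds. By continuity, so does $\varsigma\rho^{-q}\Phi_{\theta,\eta}(\rho\,\cdot\,)$, for all $\theta$ in an open interval $J\subset(0,1)$ around $\theta_\rho$ and all $\eta\in[0,1/n_0]$, provided $n_0$ is large enough.

For these parameters, $\Phi_{\theta,\eta}$ has a critical point with $0<|x|<R\rho$. Lemma~\ref{l:LS} yields a smooth non-constant solution of $\cP_{a(\theta,\eta)}(\vp)=0$ on $X\times X$, with $\|\vp\|_{\cC^6}\le CR\rho$. If $\rho$ was chosen small enough, the Ricci eigenvalues of $\om_\vp$ are within $\vep$ of $-1$. It remains to take $(\theta,\eta)=(k/n,1/n)$ and to apply Proposition~\ref{p:product}.
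\end{proof}

\begin{cor}\label{c:powers}
Let $X$ be canonically polarized, of positive dimension. For every sufficiently large $r$, the canonical class of $X^r$ contains a non-Einstein K\"ahler metric of negative Ricci curvature which is critical for some $E_k$. In particular, the answer to Problem~\ref{prob} remains negative among simply connected manifolds, and among rigid locally symmetric ones.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:B} with $\vep=1/2$ and $Z=X^{r-2}$. For $n$ large, the interval $J$ contains a fraction $k/n$. For the last assertion, take $X$ to be a smooth quintic surface in $\PP^3$, respectively a smooth compact quotient of the complex two-ball.
\end{proof}

\section{Unboundedness of the energies}

Let $M$ be a canonically polarized $n$-fold, let $1\le k\le n-1$, and put $a=a(k/n,1/n)$. Then $a_j>0$ for $j\le k$, and $a_j=0$ for $j>k$. Integrating by parts, we obtain
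\begin{equation}\label{eq:T}
\cF_a=\cM-\sum_{j=1}^k\frac{a_j\,T_j}{(j+1)!\,(n-j)!},\qquad
T_j(\vp):=\int_M\sq{f}\wedge(dd^cf)^{j-1}\wedge\om_\vp^{n-j}.
\end{equation}

\begin{prop}\label{p:up}
There is a family of K\"ahler potentials $(\vp_\delta)_{0<\delta\le1}$ along which $T_1,\dots,T_{n-1}$ are bounded, while $\cM(\vp_\delta)\to+\infty$ as $\delta\to0$.
\end{prop}

\begin{proof}
By Bertini's theorem, for some $p\ge1$ there is $s\in H^0(M,K_M^p)$ which vanishes transversally along a non-empty smooth divisor. Give $K_M^p$ the Hermitian metric of curvature $p\,\om_0$ induced by $\om_0$, and put
\[
B=|s|^2+\delta,\qquad\vp=\vp_\delta=\frac1p\log B,\qquad b=\frac{|s|^2}{B}\in[0,1),\qquad t=\log|s|^2 .
\]
Away from the divisor, $dd^ct=-p\,\om_0$, and hence
\begin{equation}\label{eq:cone}
\om_\vp=(1-b)\Big(\om_0+\frac bp\,\sq{t}\Big).
\end{equation}
By continuity, $\om_\vp\ge(1-b)\,\om_0>0$ on all of $M$. Taking determinants and using $|\partial t|^2=|\nabla s|^2/|s|^2$, we find
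\[
f=n\log\delta+\log\Big(B+\frac1p|\nabla s|^2\Big)-\big((n+1)p+1\big)\vp .
\]
Since $s$ and $\nabla s$ have no common zero, the middle term is bounded in $C^2$, uniformly in $\delta$. With $\Omega=\om_0+\om_\vp$, and with constants independent of $\delta$, we thus have
\[
-C\Omega\le dd^cf\le C\Omega,\qquad\sq{f}\le C(\om_0+\sq{\vp}).
\]
In particular, $dd^cf$ is the difference of two semipositive forms bounded by $2C\Omega$. For $j\le n-1$, the integrand of $T_j$ contains at least one factor $\om_\vp$. Consequently,
\[
|T_j|\le C\int_M(\om_0+\sq{\vp})\wedge\om_\vp\wedge\Omega^{n-2}.
\]
By \eqref{eq:cone},
\[
\sq{\vp}\wedge\om_\vp=\beta\wedge\om_0,\qquad\text{where}\quad0\le\beta:=\frac{b^2(1-b)}{p^2}\,\sq{t}\le\om_\vp .
\]
Therefore $|T_j|\le2C\int_M\om_0\wedge\om_\vp\wedge\Omega^{n-2}$, and this integral is a cohomological constant.

Finally, \eqref{eq:M} gives $(n+1)!\,\cM(\vp)\ge\int_M\sq{\vp}\wedge\om_0^{n-1}$. By monotone convergence, the right-hand side tends to $p^{-2}\int_M\sq{t}\wedge\om_0^{n-1}=+\infty$.
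\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:EF}, it suffices to treat $\cF_a$. Proposition~\ref{p:up} and \eqref{eq:T} show that $\sup\cF_a=+\infty$.

For the infimum, choose a holomorphic chart $(\zeta_1,\dots,\zeta_n)$ and a non-zero smooth real function $\psi$ with compact support in it. Put
\[
\vp=\alpha N^{-2}\,\psi\,\cos(N\operatorname{Re}\zeta_1).
\]
For all small $\alpha>0$ and all $N\ge1$, we have $\frac12\om_0\le\om_\vp\le2\om_0$ and $|d\vp|\le1$. So $\cM(\vp)$ is bounded, by \eqref{eq:M}.

We can write $f=F(\zeta,N\operatorname{Re}\zeta_1)$, where the function $F(\zeta,y)$ is $2\pi$-periodic in $y$, depends smoothly on $(\alpha,1/N)$, and vanishes for $\zeta\notin\operatorname{supp}\psi$. It satisfies
\[
F(\zeta,y)=-\frac\alpha4\,|d\zeta_1|^2_{\om_0}\,\psi(\zeta)\cos y+O(\alpha^2+\alpha/N)\qquad\text{in }C^2 .
\]
It follows that $T_1\ge C^{-1}\alpha^2N^2$ for $\alpha$ small and $N$ large.

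In the coframe $(N\,d\zeta_1,d\zeta_2,\dots,d\zeta_n)$, the coefficients of $\partial f$ and of $dd^cf$ are $O(\alpha)$, and those of $\om_\vp$ are $O(1)$. The volume form of this coframe is $N^2$ times the Euclidean one. Hence $|T_j|\le C\alpha^{j+1}N^2$ for every $j$. Substituting in \eqref{eq:T}, we get
\[
\cF_a(\vp)\le C-\big(C^{-1}\alpha^2-C\alpha^3\big)N^2 .
\]
Fixing $\alpha$ small and letting $N\to\infty$, we conclude that $\inf\cF_a=-\infty$.
\end{proof}

\end{document}
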